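\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\D}{\,\mathrm{d}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\hP}{\widehat{\mathbf{P}}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\hr}{\widehat\varrho}
\newcommand{\htau}{\hat\tau}
\newcommand{\hsig}{\hat\sigma}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Entropy and Dimension in Random Growing Trees with Unbounded Degrees}
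\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study preferential attachment trees with no bound on the degrees. The
weight function is arbitrary, subject only to the requirement that the entropy
formula found by Rudas and T\'oth for bounded degrees gives a finite number $h$.

We prove that the limiting measure $\mu$ on the leaves always exists, and we
compute its Hausdorff dimension, its packing dimension and its entropy in terms
of the weight function. The bounded-degree theorem remains true if and only if
an explicit series converges. Otherwise the Hausdorff dimension is zero, and the
three quantities can all be different. If $h$ is infinite, $\mu$ need not exist.
\end{abstract}

\section{Introduction}

In a preferential attachment tree the vertices arrive one at a time. Each
newcomer picks its parent with probability proportional to $w(k)$, where $k$ is
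the number of children the candidate already has. A constant \emph{weight
function} $w$ gives the random recursive tree, and $w(k)=k+1$ gives the
Barab\'asi--Albert tree.

Fix a vertex, and consider the fraction of a very large tree that descends from
it. If these fractions converge, their limits describe a random measure $\mu$ on
the infinite lines of descent. Rudas and T\'oth \cite{RT} studied $\mu$ when a
vertex can have at most $K<\infty$ children. They proved that its entropy per
generation tends to an explicit constant $h$, and that its local dimension is
almost everywhere equal to $h$ divided by the Lyapunov exponent of the metric.
They left the case $K=\infty$ open, expecting the formula to hold for a large
class of weight functions.

We treat every weight function for which the formula for $h$ is defined and
finite. The answer is expressed through an explicit probability sequence
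$(a_j)$, which under the usual assumptions is the limiting proportion of
vertices with at least $j$ children. Our results are these.
\begin{enumerate}
\item The measure $\mu$ exists almost surely, with no further hypothesis.
\item The theorem of Rudas and T\'oth holds if and only if
$\sum_j a_j\log j<\infty$. This is automatic when $\inf w>0$, in particular when
$w$ is nondecreasing. If the series diverges, $\mu$ has Hausdorff dimension zero.
\item The packing dimension is given in all cases by an integral test on the
tail of $(a_j)$.
\item The entropy per generation converges if and only if
$\log j\cdot\sum_{i>j}a_i$ has a limit $c\in[0,\infty]$, and then it converges to
$h^2/(h+c)$.
\item All these phenomena occur. Moreover, for some weight function with
$h=\infty$ the fractions defining $\mu$ almost surely fail to converge.
\end{enumerate}

The main tool is a domination estimate for the steps of a $\mu$-typical line of
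descent. It uses the fact that children are born in order, after independent
exponential waiting times, and it replaces the moment assumptions of the general
theory of branching processes.

Section~\ref{sec:results} describes the model, the results and the related
literature. Section~\ref{sec:main} derives the existence and the dimensions of
$\mu$ from a few lemmas, which are proved in Section~\ref{sec:aux}. The entropy
is computed in Section~\ref{sec:entropy}, and the examples are built in
Section~\ref{sec:examples}.

\section{Notation, Definitions and Results}\label{sec:results}

Vertices are finite words of positive integers, and $\cN$ is the set of all of
them. The root is the empty word $\emptyset$, the $j$-th child of $x$ is $xj$, and
the generation of $x$ is its length $|x|$.

\subsection{The Model}

Let $w:\{0,1,2,\dots\}\to(0,\infty)$. Take independent waiting times
$\sigma_{xj}$, where $\sigma_{xj}$ is exponential with rate $w(j-1)$, and define
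birth times by
\[
\tau_\emptyset=0,\qquad \tau_{xj}=\tau_x+\sigma_{x1}+\dots+\sigma_{xj}.
\]
The tree at time $t$ is $\Upsilon(t)=\{x:\tau_x\le t\}$, and its size is $N(t)$.
Observed at its jump times, $\Upsilon$ is the discrete model of the Introduction.
We write $N_x(t)$ for the number of descendants of $x$ in $\Upsilon(t)$, counting
$x$ itself.

\subsection{Some Additional Notation and Known Results}

For $\lambda>0$ put
\[
\hr(\lambda)=\EE\sum_{j\ge1}e^{-\lambda\tau_j}
=\sum_{j\ge1}\prod_{i=0}^{j-1}\frac{w(i)}{\lambda+w(i)}.
\]
A root $\lambda^*$ of $\hr(\lambda)=1$ is unique if it exists, and is called the
Malthusian parameter. Given $\lambda^*$, set
\[
a_j=\prod_{i=0}^{j-1}\frac{w(i)}{\lambda^*+w(i)},\qquad
h=\EE\sum_{j\ge1}\lambda^*\tau_je^{-\lambda^*\tau_j}
=\sum_{j\ge1}a_j\sum_{i=0}^{j-1}\frac{\lambda^*}{\lambda^*+w(i)} .
\]
This is the formula for the entropy in \cite{RT}. Our only assumption is that it
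makes sense:
\begin{equation}\tag{H}\label{H}
\lambda^*\text{ exists and }h<\infty .
\end{equation}
The customary assumption, introduced in \cite{RTV}, is the stronger condition
\begin{equation}\tag{M}\label{M}
1<\hr(\lambda)<\infty\quad\text{for some }\lambda>0 .
\end{equation}
Under \eqref{M}, it is shown in \cite{RTV} that $a_j$ is the limiting proportion
of vertices with at least $j$ children.

For $u,t\ge0$ and $0\le\gamma\le1$ define
\[
A(u)=\sum_{j>e^u}a_j,\qquad I(\gamma,t)=\frac1h\int_{(1-\gamma)t}^{t}A(u)\D u .
\]
The function $A$ is nonincreasing, and $\int_0^\infty A=\sum_ja_j\log j$.

\subsection{Limiting Objects}

Whenever the limit exists, let
\[
\Delta_x=\lim_{t\to\infty}\frac{N_x(t)}{N(t)} .
\]
The set of leaves is $\partial\cN=\{1,2,\dots\}^\infty$. The first $n$ letters of
a leaf $y$ form the vertex $y_n$, and $\partial\cN(x)$ is the set of leaves that
begin with $x$. Fix $0<\Lambda<1$, and let the distance of two leaves be
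$\Lambda^n$ if their longest common prefix has length $n$.

If $\Delta_x=\sum_j\Delta_{xj}$ for all $x$, there is a unique probability measure
$\mu$ on $\partial\cN$ with $\mu(\partial\cN(x))=\Delta_x$. The entropy of
generation $n$ is
\[
H_n=-\sum_{|x|=n}\Delta_x\log\Delta_x .
\]
Balls are cylinders, so the lower and upper local dimensions of $\mu$ at $y$ are
\[
\underline{\dim}_{\rm loc}\,\mu(y)=\liminf_{n\to\infty}\frac{\log\Delta_{y_n}}{n\log\Lambda},
\qquad
\overline{\dim}_{\rm loc}\,\mu(y)=\limsup_{n\to\infty}\frac{\log\Delta_{y_n}}{n\log\Lambda}.
\]
As in \cite{RT}, the Hausdorff dimension $\dim_H\mu$ and the packing dimension
$\dim_P\mu$ are the $\mu$-essential infima of these two functions.

\subsection{Results}

\begin{theorem}\label{thm:exist}
Assume \eqref{H}. There is a deterministic function $c(t)$ with
$c(t+s)/c(t)\to e^{\lambda^*s}$ for every $s$, such that $N(t)/c(t)$ converges
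almost surely to a positive finite limit. Almost surely all the $\Delta_x$ exist,
are positive, and satisfy $\Delta_x=\sum_j\Delta_{xj}$.
\end{theorem}

\begin{theorem}\label{thm:dim}
Assume \eqref{H}. Almost surely, for $\mu$-almost every $y$,
\[
\underline{\dim}_{\rm loc}\,\mu(y)=\dim_H\mu=
\begin{cases}
\dfrac{h}{-\log\Lambda}&\text{if }\sum_ja_j\log j<\infty,\\[2ex]
0&\text{if }\sum_ja_j\log j=\infty,
\end{cases}
\]
and
\[
\overline{\dim}_{\rm loc}\,\mu(y)=\dim_P\mu=\frac{\gamma^*h}{-\log\Lambda},
\]
where
\[
\gamma^*=\sup\Big\{\gamma\in[0,1):\int_1^\infty e^{-I(\gamma,t)}\frac{\D t}{t}=\infty\Big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:entropy}
Assume \eqref{H}. Almost surely every $H_n$ is finite and
\begin{equation}\label{eq:entropy}
\frac{H_n}{n}-h\int_0^1e^{-I(\gamma,hn)}\D\gamma\longrightarrow0 .
\end{equation}
Consequently $H_n/n$ converges if and only if $c=\lim_{u\to\infty}uA(u)$ exists in
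$[0,\infty]$, and then the limit is $h^2/(h+c)$.
\end{theorem}

\begin{corollary}\label{cor:iff}
Assume \eqref{H}. The conclusions of \cite{RT}, namely that $H_n/n\to h$ and that
the local dimension equals $h/(-\log\Lambda)$ at $\mu$-almost every point, hold if
and only if $\sum_ja_j\log j<\infty$. This series converges whenever $\inf w>0$.
\end{corollary}

\begin{proof}
If the series converges then $uA(u)\to0$, so $c=0$ and $\gamma^*=1$. If it
diverges then $\dim_H\mu=0$. For the last claim, $(a_j)$ is decreasing with sum
$1$, so
\[
\log j\le\log\frac1{a_j}\le\sum_{i<j}\frac{\lambda^*}{w(i)}
\le\Big(1+\frac{\lambda^*}{\inf w}\Big)\sum_{i<j}\frac{\lambda^*}{\lambda^*+w(i)} .
\]
Multiply by $a_j$ and sum over $j$.
\end{proof}

The last theorem shows that the other cases occur, and that the assumption
$h<\infty$ cannot be removed from Theorem~\ref{thm:exist}.

\begin{theorem}\label{thm:examples}
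There are weight functions with each of the following properties.
\begin{enumerate}[\rm(a)]
\item \eqref{M} holds, $\dim_H\mu=0$, $\dim_P\mu=h/(-\log\Lambda)$, and $H_n/n$ has
no limit.
\item \eqref{H} holds, $\dim_H\mu=0$, $\dim_P\mu=h/(-\log\Lambda)$, and
$H_n/n\to h^2/(h+1)$.
\item \eqref{H} holds and $0<\dim_P\mu<h/(-\log\Lambda)$.
\item $\lambda^*$ exists and $\inf w>0$, but almost surely at least one of the
limits $\Delta_1,\Delta_2$ does not exist.
\end{enumerate}
\end{theorem}

\subsection{Some Related Models and Results}

The process $\Upsilon(t)$ is a Crump--Mode--Jagers branching process. Given
\eqref{H}, the convergence of $\sum_ja_j\log j$ is equivalent to the usual
$x\log x$ condition on $Y=\sum_je^{-\lambda^*\tau_j}$. Indeed,
$Y\ge je^{-\lambda^*\tau_j}$ gives $\sum_ja_j\log j\le h+\EE Y\log Y$, and the
log-sum inequality gives $\EE Y\log Y\le\sum_ja_j\log(2j^2)$. Sufficient conditions
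on $w$ for it are given in \cite{RTV,GI2}.

Nerman \cite{Nerman} proved almost sure growth theorems under a tail condition
that follows from \eqref{M}. Seneta--Heyde normings, which are needed when the
$x\log x$ condition fails, are due to Cohn \cite{Cohn} and to Biggins and
Kyprianou \cite{BK}. So under \eqref{M} the growth statement of
Theorem~\ref{thm:exist} is essentially known. The theory of the associated fixed
point equation in \cite{ABM} also requires either \eqref{M} or the $x\log x$
condition. Theorem~\ref{thm:exist} requires neither. We borrow the martingale of
the coming generation from \cite{Nerman}, the multiplicative martingale from
\cite{BK}, and the construction of fixed points by approximation from
\cite{DL,Liu}.

Under the $x\log x$ condition, $\mu$ is a normalized Mandelbrot cascade measure.
In that case the dimension formula is of the classical kind
\cite{KP,LPP,LR}, and we do not regard it as new in itself. Our main concern is
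the opposite case. There the closest result is due to A\"{\i}d\'ekon \cite{Aidekon},
who showed that the uniform measure on a Galton--Watson tree has Hausdorff
dimension zero when the $x\log x$ condition fails. Once the domination estimate is
available, our proof of $\dim_H\mu=0$ is his Borel--Cantelli argument. We know of
no earlier formula for the packing dimension or the entropy in this regime, even
for Galton--Watson trees. The test defining $\gamma^*$ resembles Shepp's criterion
for random coverings \cite{Shepp}.

Weight functions containing long blocks of very large values were used in
\cite{GI1,Iyer} to produce counterexamples on explosion and on persistent hubs.
Our examples use the same device.

\section{Main Line of the Proof}\label{sec:main}

\subsection{Idea of the Proof}

We first construct limiting masses $m_x$ for the subtrees, and show that they
describe the growth of the tree. We then choose a random leaf whose law is
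equivalent to $\mu$, and along which the birth times form a Markov chain. The
steps of this chain are dominated by a single integrable law, so the $n$-th vertex
on the path is born at a time close to $hn$.

Its mass is about $e^{-hn}$, unless the path later meets a vertex with so many
children that they compensate for the delay. If the $k$-th step goes to child
number $J_k$, this happens when $\log J_k$ is comparable to $k$. The Hausdorff
dimension records whether such steps occur infinitely often. The packing
dimension records the longest stretches free of their influence, and the entropy
records their average effect.

\subsection{The Limiting Masses}

Until the end of Section~\ref{sec:entropy} we assume \eqref{H}. Multiplying $w$ by
a constant only rescales time, so we take $\lambda^*=1$. The letter $C$ denotes a
finite constant that may change from line to line.

Since $\hr(2)<1$, the sum $\sum_xe^{-2\tau_x}$ has finite mean. Hence $N(t)$ is
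finite and $\min_{|x|=n}\tau_x\to\infty$. Let $\cF_n$ be generated by the
$\sigma_x$ with $|x|\le n$. Then $W_n=\sum_{|x|=n}e^{-\tau_x}$ is a martingale with
mean $1$.

Under an auxiliary probability $\hP$, let $J,\hsig_1,\hsig_2,\dots$ be independent,
with $\hP(J=j)=a_j$ and $\hsig_i$ exponential with rate $1+w(i-1)$. Put
$\htau_j=\hsig_1+\dots+\hsig_j$ and $\xi=\htau_J$. Comparing densities, we get for
$f\ge0$
\begin{equation}\label{eq:tilt}
\EE\sum_je^{-\tau_j}f(j,\tau_1,\dots,\tau_j)=\hE f(J,\htau_1,\dots,\htau_J).
\end{equation}
In particular $\hE\xi=h$. Fix constants $c_0$, $k_0\ge1$ and $\eta$ such that
\[
c_0=1+w(0),\qquad \sum_{j>k_0}a_j\le\frac1{16c_0},\qquad \eta=\frac1{16c_0k_0}.
\]

A random variable $\Theta\in(0,\infty)$ is a \emph{solution} if it has the same law
as $\sum_je^{-\tau_j}\Theta_j$, where the $\Theta_j$ are independent copies of
$\Theta$, independent of $(\tau_j)$. Set
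\[
\psi(s)=1-\EE\exp(-e^{-s}\Theta),\qquad L(s)=e^s\psi(s),\qquad \ell=\log L .
\]
The function $\psi$ is smooth and decreases from $1$ to $0$, while $L$ increases to
$\EE\Theta\le\infty$. We always scale $\Theta$ so that $\psi(0)=\eta$. Being a
solution means that $1-\psi(s)=\EE\prod_j(1-\psi(s+\tau_j))$, or, after
telescoping,
\begin{equation}\label{eq:fixed}
\psi(s)=\EE\sum_j\psi(s+\tau_j)\prod_{i<j}\big(1-\psi(s+\tau_i)\big).
\end{equation}
Define
\begin{gather*}
\kappa_s=\prod_{i<J}\big(1-\psi(s+\htau_i)\big),\qquad
B_s=\sum_{i\le J}\psi(s+\htau_i),\qquad
D_s=\kappa_s\frac{L(s+\xi)}{L(s)},\\
p(s)=c_0\sum_ja_j\min\{1,j\psi(s)\},\qquad
Z=c_0\sum_{j>k_0}a_j\htau_{j\wedge J}.
\end{gather*}
By \eqref{eq:tilt}, equation \eqref{eq:fixed} says that $\hE D_s=1$. The following
estimate is the key to the paper. Note that $Z$ does not depend on $s$.

\begin{lemma}\label{lem:key}
For every solution and every $s\ge0$ the following hold.
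\begin{enumerate}[\rm(a)]
\item $0\le\ell'(s)\le p(s)\le\frac18$, and $p$ decreases to $0$.
\item For all values of $J$ and $\htau_1<\dots<\htau_J$,
\[
\int_s^{s+\xi}p(u)\D u\le\tfrac14+\tfrac18\log^+B_s+Z .
\]
\item $D_s\le4e^{Z-B_s/2}$, and $D_s\to1$ pointwise as $s\to\infty$.
\item $\hE[\xi e^{2Z}]\le C$ and $\hE[e^{2Z};J>k]\le C\sum_{j>k}a_j$ for all
$k\ge0$. Here $C$ depends only on $c_0$ and on an upper bound for $h$.
\end{enumerate}
\end{lemma}

Part (a) implies that $v=-\log\psi$ satisfies $v'\le1$ and $v'(s)\to1$, and that for
$s,r\ge0$
\begin{equation}\label{eq:ratio}
e^{-r}\le\frac{\psi(s+r)}{\psi(s)}\le e^{-r/2},\qquad
\lim_{s\to\infty}\frac{\psi(s+r)}{\psi(s)}=e^{-r}.
\end{equation}

\begin{lemma}\label{lem:solution}
A solution exists, and it can be realized as the almost sure limit
$\Theta=\lim_n\sum_{|x|=n}\psi(\tau_x)$. Let $\Theta_x$ be the same function of the
waiting times of the strict descendants of $x$, and let $m_x=e^{-\tau_x}\Theta_x$.
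Then $m_x=\sum_jm_{xj}$ almost surely.
\end{lemma}

We fix this solution, and write $b_x=\sum_j\psi(\tau_{xj})$ and
$\Pi=\sum_x\psi(\tau_x)\delta_{\tau_x}$.

\begin{proposition}\label{prop:growth}
Almost surely:
\begin{enumerate}[\rm(a)]
\item every $b_x$ is finite, and $b_x\to0$ as $\tau_x\to\infty$;
\item $\sup_t\Pi[t,t+1]<\infty$;
\item $\psi(t)N(t)\to\Theta/h$.
\end{enumerate}
\end{proposition}

These three statements are proved in Sections~\ref{sec:key}--\ref{sec:growth}.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Take $c=1/\psi$. Proposition~\ref{prop:growth}, applied to the subtree of $x$,
gives $\psi(t-\tau_x)N_x(t)\to\Theta_x/h$. By \eqref{eq:ratio},
$\Delta_x=m_x/\Theta$. Lemma~\ref{lem:solution} gives the additivity.
\end{proof}

\subsection{Construction of the Random Leaf}

Order each generation lexicographically, and let $U_x$ be the sum of $m_z$ over the
vertices $z$ that precede $x$ in its generation. Since
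$U_{xj}=U_x+\sum_{i<j}m_{xi}$, the formula
\[
\nu(\partial\cN(x))=e^{-U_x}(1-e^{-m_x})
\]
defines a measure on $\partial\cN$, and $e^{-\Theta}\Theta\mu\le\nu\le\Theta\mu$.
It describes the leftmost point of a Poisson process of intensity $\Theta\mu$; a
leftmost line of descent is used similarly in \cite{Geiger}. The mean total mass of
$\nu$ is $\psi(0)=\eta$, so
\[
\QQ(\mathrm{d}\omega,\mathrm{d}y)=\eta^{-1}\PP(\mathrm{d}\omega)\,\nu(\mathrm{d}y)
\]
is a probability measure on pairs of a tree and a leaf. A statement holds
$\QQ$-almost surely if and only if it holds almost surely for $\mu$-almost every
leaf.

Write $y_n=(J_1,\dots,J_n)$, and set
\[
S_n=\tau_{y_n},\qquad \xi_n=S_n-S_{n-1},\qquad V_n=-\log m_{y_n}.
\]
The sequence $V_n$ is nondecreasing, and $-\log\Delta_{y_n}=V_n+\log\Theta$. Let
$\cH_n$ be generated by $y_n$ and by all $\sigma_z$ such that $z$ is not a strict
descendant of $y_n$. For $u\ge0$ define
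\[
F(s,u)=\frac{\EE[1-\exp(-e^{-s}\Theta);\,\Theta<e^{s-u}]}{\psi(s)},\qquad
F^*(s,u)=\frac{\EE[\Theta;\,\Theta<e^{s-u}]}{L(s)} .
\]

\begin{lemma}\label{lem:leaf}
Under $\QQ$ the following hold.
\begin{enumerate}[\rm(a)]
\item Given $\cH_n$, the pair $(J_{n+1},\xi_{n+1})$ has the law of $(J,\xi)$ under
$D_{S_n}\hP$.
\item $\QQ(V_n>u\mid\cH_n)=F(S_n,u)$.
\item Both $S_n/n$ and $\frac1n\sum_{k\le n}\xi_k\ind(\xi_k\le k)$ tend to $h$ almost
surely, and the supremum of the second sequence is integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{y_n=x\}$ the measure $\QQ$ has density $\eta^{-1}e^{-U_x}(1-e^{-m_x})$. The
variables $U_x$ and $\tau_x$ do not depend on the strict descendants of $x$, and
(b) follows. On $\{y_{n+1}=xj\}$ the density is
\[
\eta^{-1}e^{-U_x}(1-e^{-m_{xj}})\prod_{i<j}e^{-m_{xi}} .
\]
Integrating out the $\Theta_{xi}$ and using \eqref{eq:tilt} gives (a).

By Lemma~\ref{lem:key}, the conditional law of $\xi_k$ is bounded by the law of $\xi$
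under $4e^Z\hP$, which has a finite first moment. Put
$\xi_k'=\xi_k\ind(\xi_k\le k)$. Then $\sum_k\QQ(\xi_k\ne\xi_k')$ and
$\sum_kk^{-2}\EE_\QQ\xi_k'^2$ are finite. The conditional means
$\EE_\QQ(\xi_k'\mid\cH_{k-1})$ are uniformly bounded, and they tend to $h$ by
dominated convergence, because $S_k\to\infty$. The martingale with increments
$(\xi_k'-\EE_\QQ(\xi_k'\mid\cH_{k-1}))/k$ is bounded in $L^2$. Summation by parts and
Doob's inequality now give (c).
\end{proof}

The next lemma, proved in Section~\ref{sec:mass}, expresses $F$ through the weight
function.

\begin{lemma}\label{lem:F}
We have $F\le F^*\le2$, and the following hold.
\begin{enumerate}[\rm(a)]
\item As $u\to\infty$ and $s-u\to\infty$,
\[
F(s,u)\sim F^*(s,u)\sim\exp\Big(-\frac{1+o(1)}h\int_{v(s-u)}^{v(s)}A\Big).
\]
\item Let $0<\gamma_1<\gamma<\gamma_2<1$. For all small enough $\eps>0$, uniformly
in $s,t\in[(1-\eps)hn,(1+\eps)hn]$ as $n\to\infty$,
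\[
(1-o(1))e^{-I(\gamma_2,t)}\le F(s,\gamma hn)\le F^*(s,\gamma hn)
\le(1+o(1))e^{-I(\gamma_1,t)} .
\]
\end{enumerate}
\end{lemma}

\subsection{The Local Dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
We have to compute the lower and upper limits of $V_n/n$ under $\QQ$.

\emph{Step 1: a lower bound on the mass.} By symmetry,
$\EE[\Theta_j;\sum_{i\le j}\Theta_i<j/k^2]\le k^{-2}$. Hence
\[
\EE\sum_{|x|=k}\sum_jm_{xj}\,\ind\Big(\sum_{i\le j}\Theta_{xi}<j/k^2\Big)\le k^{-2}.
\]
Also $m_x\ge e^{-\tau_{xj}}\sum_{i\le j}\Theta_{xi}$. By the Borel--Cantelli lemma,
for all large $k$,
\begin{equation}\label{eq:massbound}
V_k\le S_{k+1}-\log J_{k+1}+2\log k .
\end{equation}
In particular $\limsup V_n/n\le h$.

\emph{Step 2: the lower limit when $\sum_ja_j\log j<\infty$.} By \eqref{eq:ratio},
$\int_0^\infty p\le c_0\sum_ja_j(2+2\log j)<\infty$. So $L$ is bounded and
$\EE\Theta<\infty$. Fix $\eps>0$ and $r>1$, and let $n_i=\lceil r^i\rceil$. The
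expectations
\[
\EE\sum_{|x|=n}m_x\ind(\eps n\le\log\Theta_x\le2hn)=\EE[\Theta;\,\eps n\le\log\Theta\le2hn]
\]
are summable along $(n_i)$. Moreover $\log\Theta_{y_n}\le S_n+\log\Theta\le2hn$
eventually. Thus $\log\Theta_{y_{n_i}}<\eps n_i$ for large $i$. Since
$V_n=S_n-\log\Theta_{y_n}$ is nondecreasing, $\liminf V_n/n\ge(h-\eps)/r$. Let
$\eps\downarrow0$ and $r\downarrow1$.

\emph{Step 3: the lower limit when $\sum_ja_j\log j=\infty$.} Fix $0<\eps<h/2$. We
have $D_s\ge\kappa_s\ge1-J\psi(s)$ and $\psi(S_k)=e^{-(h+o(1))k}$. By
Lemma~\ref{lem:leaf}(a), for all large $k$,
\[
\QQ\Big(h-2\eps<\frac{\log J_{k+1}}k\le h-\eps\,\Big|\,\cH_k\Big)
\ge\frac12\,\hP\Big(h-2\eps<\frac{\log J}k\le h-\eps\Big).
\]
The right side is not summable, because $\hE\log J=\infty$. By the conditional
Borel--Cantelli lemma, $\log J_{k+1}>(h-2\eps)k$ infinitely often. Then
\eqref{eq:massbound} gives $\liminf V_n/n\le2\eps$. As $V_n\ge-\log\Theta$, the
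lower limit is $0$.

\emph{Step 4: the upper limit is at most $\gamma^*h$.} By Step 1 we may assume
$\gamma^*<1$. Let $\gamma^*<\gamma_1<\gamma<1$, take $\eps$ from
Lemma~\ref{lem:F}(b), and let $n_i=\lceil r^i\rceil$ with $1<r<1+\eps$. For large $i$,
\[
\QQ\big(V_{n_i}>\gamma hn_i,\ |S_{n_i}-hn_i|\le\eps hn_i\big)
\le\frac2{\log r}\int_{hr^i}^{hr^{i+1}}e^{-I(\gamma_1,t)}\frac{\D t}t .
\]
This is summable, so $\limsup V_n/n\le r\gamma h$. Let $r\downarrow1$ and
$\gamma\downarrow\gamma^*$.

\emph{Step 5: the upper limit is at least $\gamma^*h$.} Let
$0<\gamma<\gamma_2<\gamma_3<\gamma^*$ and $\theta=\gamma_2/\gamma_3$. Since $A$ is
nonincreasing, $I(\gamma_2,t)\le\theta I(\gamma_3,t)$. Take $\eps<\gamma_3/8$ as in
Lemma~\ref{lem:F}(b), and call $n$ \emph{regular} if $|S_n-hn|\le\eps hn$.

Fix a large $t_0$. There are arbitrarily large integers $k$ for which the set
$\{t\ge t_0:I(\gamma_3,t)\le k\}$ has $\mathrm{d}t/t$-measure at least $e^k/k^2$.
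Otherwise $\int^\infty e^{-I(\gamma_3,t)}\D t/t$ would converge. For such a $k$,
choose points $t_1,\dots,t_q$ of this set with $t_{i+1}\ge e^kt_i$ and
$q=\lfloor e^k/k^3\rfloor$. Put $n_i=\lceil t_i/h\rceil$ and $r_i=\gamma hn_i$, and
for $i<q$ let
\[
\Omega_i=\{m_{y_{n_i}}-m_{y_{n_{i+1}}}<e^{-r_i}\}.
\]
This event belongs to $\cH_{n_{i+1}}$ and contains $\{V_{n_i}>r_i\}$. If $n_i$ is
regular, Lemma~\ref{lem:F}(b) gives $\QQ(\Omega_i\mid\cH_{n_i})\ge\frac12e^{-\theta k}$.
So the probability that all $n_i$ are regular and no $\Omega_i$ occurs is at most
$(1-\frac12e^{-\theta k})^{q-1}$, which tends to $0$ as $k\to\infty$.

Let $i$ be the first index for which $\Omega_i$ occurs, and suppose that $n_{i+1}$ is
regular. Write $s=S_{n_{i+1}}$ and $t=t_{i+1}$. Given $\cH_{n_{i+1}}$, the event
$\{m_{y_{n_{i+1}}}<e^{-r_i}\}$ has probability $F(s,r_i)$. For large $t_0$ and $k$ we
have $r_i\le2e^{-k}t$ and $v(s-r_i)\ge(1-\gamma_3/2)t$, so
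\[
\int_{v(s-r_i)}^{v(s)}A\le2e^{-k}tA\big((1-\gamma_3/2)t\big)
\le Ce^{-k}I(\gamma_3,t)\le Cke^{-k}.
\]
By Lemma~\ref{lem:F}(a), $F(s,r_i)\to1$ uniformly as $t_0,k\to\infty$.

Finally, all $n\ge t_0/h$ are regular with probability tending to $1$ as
$t_0\to\infty$. Altogether, the probability that $m_{y_n}<2e^{-\gamma hn}$ for some
$n\ge t_0/h$ tends to $1$. These events decrease in $t_0$, so each has probability
$1$. Hence $\limsup V_n/n\ge\gamma h$.
\end{proof}

\section{Proofs of Auxiliary Lemmas}\label{sec:aux}

\subsection{The Domination Estimate}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
(a) We have $L(s)=\hE[\kappa_sL(s+\xi)]$. The variable $\hsig_1$ is exponential with
rate $c_0$, and conditioning on it gives
\[
L(s)=\int_0^\infty c_0e^{-c_0r}\tilde L(s+r)\D r,
\]
where $\tilde L(u)$ is $\hE[\kappa_uL(u+\xi)]$ with every $\htau_i$ replaced by
$\htau_i-\hsig_1$. By the monotonicity of $L$ and $\psi$,
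\[
\tilde L(u)\ge L(u)\,\hE(1-J\psi(u))^+=L(u)\big(1-p(u)/c_0\big).
\]
Therefore $L'=c_0(L-\tilde L)\le pL$ almost everywhere, and $L'\le pL$ everywhere by
continuity. Clearly $p$ decreases to $0$, and
$p(0)\le c_0k_0\eta+c_0\sum_{j>k_0}a_j\le\frac18$.

(b) Let $T_j=\int_s^{s+\xi}\min\{1,j\psi(u)\}\D u$. We bound it using
\eqref{eq:ratio}. If $j\le k_0$, then $T_j\le2k_0\eta$. If $j>J$, then
$T_j\le\xi=\htau_J$. If $j\le J$, then $j\psi(s+\htau_j)\le B_s$, because the first $j$
children are all born by time $\htau_j$. So in this case
\[
T_j\le\htau_j+\int_0^\infty\min\{1,B_se^{-r/2}\}\D r\le\htau_j+2+2\log^+B_s .
\]
Summing, we obtain $c_0\sum_ja_jT_j\le\frac18+Z+\frac1{16}(2+2\log^+B_s)$.

(c) We have $\kappa_s\le e^{1-B_s}$. By (a) and (b),
$L(s+\xi)/L(s)\le e^{1/4+B_s/8+Z}$, and $e^{5/4}<4$. As $s\to\infty$, both $\kappa_s$
and $L(s+\xi)/L(s)$ tend to $1$.

(d) The variable $Z$ is at most
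\[
Z'=c_0\sum_{j>k_0}a_j\htau_j=\sum_i\beta_i\hsig_i ,
\]
which is independent of $J$. Here $\beta_i\le\frac1{16}$, $\hE\hsig_i\le1$ and
$\hE Z'\le c_0h$. Hence
\[
\hE e^{2Z'}=\prod_i(1-2\beta_i\hE\hsig_i)^{-1}\le e^{4c_0h},\qquad
\hE[\hsig_ie^{2Z'}]\le2\,\hE\hsig_i\cdot\hE e^{2Z'} .
\]
Both bounds follow.
\end{proof}

\subsection{Existence of the Limiting Masses}

\begin{proof}[Proof of Lemma~\ref{lem:solution}]
For $K\ge k_0$, let $w_K(i)=w(i)$ if $i<K$, and $w_K(i)=a_K^{-1}\sum_{j>K}a_j$ if
$i\ge K$. This keeps $a_1,\dots,a_K$ and $\sum_{j>K}a_j$ unchanged. So $w_K$ has
Malthusian parameter $1$, and the same $c_0,k_0,\eta$ can be used for it. Given $J>K$,
the steps after the $K$-th now take a total time of mean $1$ under $\hP$. Thus the
value of $h$ for $w_K$ is at most $h+1$.

Under $w_K$ the births after the $K$-th form a Poisson process, so $W_1$ has finite
variance. As $\hr(2)<1$, the martingale $W_n$ is bounded in $L^2$. Its limit vanishes
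with a probability $q<1$ satisfying $q\le q^2$, so $q=0$ and the limit is a solution
for $w_K$. Scale it as usual, and let $\psi_K$ be the corresponding function.

By \eqref{eq:ratio}, $\psi_K(s)\le\eta e^{-s/2}$ for $s\ge0$, so these solutions form a
tight family. Let $\Theta$ be a weak limit point, with function $\psi$. Then
$\psi(0)=\eta$. Fix $s\ge0$ and $k\le K$, and consider \eqref{eq:fixed} for $w_K$. Its
first $k$ terms converge, along the subsequence, to the corresponding terms for $w$ and
$\psi$. By Lemma~\ref{lem:key}(c) and (d), the other terms sum to at most
$C\sum_{j>k}a_j$, uniformly in $K$. So $\psi$ satisfies \eqref{eq:fixed} for $s\ge0$.
Laplace transforms that agree on $(0,1]$ determine the same law, so $\Theta$ has the law
of $\sum_je^{-\tau_j}\Theta_j$. As before $\PP(\Theta=0)=0$, and $\Theta$ is a solution.

For each $s$, the product $\prod_{|x|=n}(1-\psi(s+\tau_x))$ is a bounded martingale with
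mean $1-\psi(s)$. By \eqref{eq:ratio} and $\min_{|x|=n}\tau_x\to\infty$, the sum
$\sum_{|x|=n}\psi(\tau_x)$ has an almost sure limit $\Theta_\emptyset\in[0,\infty]$, and the
martingale tends to $\exp(-e^{-s}\Theta_\emptyset)$. Thus $\Theta_\emptyset$ has the law of
$\Theta$. Fatou's lemma and \eqref{eq:ratio} give
$\Theta_\emptyset\ge\sum_je^{-\tau_j}\Theta_j$. The two sides have the same law, so they
are equal almost surely. The same holds in every subtree.
\end{proof}

\subsection{Growth of the Tree}\label{sec:growth}

We will use Wiener's Tauberian theorem in the following form \cite[\S4.8]{BGT}. Let $g$
be bounded and measurable, and let $G$ be integrable with a nowhere vanishing Fourier
transform. If $G*g(t)\to c\int G$ as $t\to\infty$, then the same is true with any
integrable function in place of $G$.

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
(a) List the vertices as $x_1,x_2,\dots$ in order of birth. Let $\cG_k$ be generated by
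the waiting times of all children of $x_1,\dots,x_k$. Let $\cC_k$ be the set of those
children that are not among $x_1,\dots,x_k$. Then $x_{k+1}$ and the birth times in
$\cC_k$ are $\cG_k$-measurable. Given $\cG_k$, the subtrees rooted in $\cC_k$ are
independent copies of the whole tree. Since $\Theta=\sum_{z\in\cC_k}m_z$,
\[
0<\prod_{z\in\cC_k}(1-\psi(\tau_z))=\EE(e^{-\Theta}\mid\cG_k)\longrightarrow e^{-\Theta}.
\]
Hence $R(t)=\sum_{z\in\cC_{N(t)}}\psi(\tau_z)$ is finite and tends to $\Theta$. The jump of
$R$ at time $\tau_x$ is $b_x-\psi(\tau_x)$, which proves (a).

(b) The variables $\sigma_{x_k1}$ are independent and identically distributed. So a
positive limiting fraction of the vertices satisfy $1<\sigma_{x1}<2$. If such a vertex is
born in $(n-1,n]$, its first child contributes at least $\psi(n+2)$ to $R(n)$. Thus at
most $R(n)/\psi(n+2)$ such vertices are born in that interval. Summing over $n$ and using
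\eqref{eq:ratio}, we find that $\psi(t)N(t)$ is bounded. This gives (b).

We note a consequence of (b). If $f$ is positive and continuous on $[0,\infty)$, and
$f(s+r)\le e^{-r/2}f(s)$ for $r\ge0$, then $\min\{f,1/f\}$ decays exponentially on both
sides of some point. Therefore
\begin{equation}\label{eq:window}
\int\min\{f,1/f\}\D\Pi\le C\sup_t\Pi[t,t+1],
\end{equation}
with an absolute constant $C$.

(c) Define
\[
X_x(t)=\ind(\tau_x\le t)\sum_{j:\,\tau_{xj}>t}\psi(\tau_{xj})\prod_{i<j}(1-\psi(\tau_{xi})).
\]
Without the products, the sum of these over $x$ would be $R(t)$. The products lie between
$1-b_x$ and $1$, and the contribution of each fixed $x$ to $R(t)$ tends to $0$. By (a),
$\sum_xX_x(t)\to\Theta$.

Let $x=x_k$ and $s=\tau_x$. By \eqref{eq:tilt},
\[
\EE(X_x(t)\mid\cG_{k-1})=\psi(s)G_s(t-s),\qquad G_s(r)=\ind(r\ge0)\,\hE[D_s;\xi>r].
\]
To bound $X_x(t)^2$, count each pair of children at its younger member, and bound the
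term of the older one by its factor $\psi$. Using \eqref{eq:tilt} and
Lemma~\ref{lem:key}(c), we get
\[
\EE\Big(\int X_x(t)^2\D t\,\Big|\,\cG_{k-1}\Big)\le2\psi(s)\,\hE[\xi D_sB_s]
\le C\psi(s)\,\hE\big[\xi e^Z\min\{B_s,1/B_s\}\big].
\]
By \eqref{eq:window} with $f(s)=B_s$, and Lemma~\ref{lem:key}(d), the sum of these bounds
over $x$ is almost surely finite.

Now regard $X_{x_k}-\EE(X_{x_k}\mid\cG_{k-1})$ as martingale differences in the Hilbert
space $L^2(0,\infty)$. Their conditional variances are almost surely summable, so their
sum converges almost surely in that space. On a bounded time interval only finitely many
terms are nonzero. It follows that
\begin{equation}\label{eq:renewal}
\int G_s(t-s)\,\Pi(\mathrm{d}s)=\Theta+o(1)+\phi(t),\qquad \phi\in L^2(0,\infty).
\end{equation}

Let $G(r)=\ind(r\ge0)\hP(\xi>r)$. For $r\in[n,n+1]$ with $n\ge0$,
\[
|G_s(r)-G(r)|\le\hE[|D_s-1|;\xi>n]\le\hE[1+4e^Z;\xi>n].
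\]
The middle term tends to $0$ as $s\to\infty$, and the last term is summable in $n$. By
(b), we may therefore replace $G_s$ by $G$ in \eqref{eq:renewal}.

The function $g(t)=\int_{[0,t]}e^{-(t-s)}\Pi(\mathrm{d}s)$ is bounded by (b). Convolving
\eqref{eq:renewal} with $e^{-r}\ind(r\ge0)$ gives $G*g(t)\to\Theta$. We have $\int G=h$.
At $u\ne0$ the Fourier transform of $G$ is $(\hE e^{iu\xi}-1)/(iu)$, which is nonzero
because $\xi$ has a density. By Wiener's theorem,
$\delta^{-1}\int_t^{t+\delta}g\to\Theta/h$ for every $\delta>0$. Since $e^tg(t)$ is
nondecreasing, $g(t)\to\Theta/h$. Finally,
\[
\psi(t)N(t)=\int_{[0,t]}\frac{\psi(t)}{\psi(s)}\,\Pi(\mathrm{d}s)=g(t)+o(1)
\]
by \eqref{eq:ratio} and (b).
\end{proof}

\subsection{Distribution of the Mass Along the Random Path}\label{sec:mass}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
For $0<m<1$ we have $m(1-m)\le1-e^{-m}\le m\le2(1-e^{-m})$. This gives
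$(1-e^{-u})F^*\le F\le F^*\le2$.

(a) Differentiating $\psi$, we get $\EE[\Theta\exp(-e^{-s}\Theta)]=L(s)(1-\ell'(s))\sim L(s)$.
The function $z\mapsto L(\log z)$ is slowly varying. Karamata's Tauberian theorem
\cite[Theorem 1.7.1]{BGT}, applied to the measure $\theta\,\PP(\Theta\in\mathrm{d}\theta)$,
gives $\EE[\Theta;\Theta<e^s]\sim L(s)$. So $F^*(s,u)\sim L(s-u)/L(s)$. It remains to show
that, uniformly in $t\ge s$ as $s\to\infty$,
\begin{equation}\label{eq:ell}
(h+o(1))\big(\ell(t)-\ell(s)\big)=(1+o(1))\int_{v(s)}^{v(t)}A+o(1).
\end{equation}
We obtain this by integrating the identity $\hE[D_u-\kappa_u]=\hE[1-\kappa_u]$ over
$u\in[s,t]$.

Consider the right side first. We have
$1-J\psi(u)\le\kappa_u\le\exp(1-J\psi(u+\xi))$. Let $u^*=\inf\{u\ge0:J\psi(u)\le1\}$. By
\eqref{eq:ratio}, $1-\kappa_u\le e^{-(u-u^*)/2}$ for $u\ge u^*$, and
$\kappa_u\le\exp(1-e^{(u^*-\xi-u)/2})$ for $0\le u\le u^*-\xi$. Hence
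\[
\int_0^\infty\big|1-\kappa_u-\ind(J\psi(u)>1)\big|\D u\le\xi+C .
\]
Since $\hP(J\psi(u)>1)=A(v(u))$, the function $\hE[1-\kappa_u]-A(v(u))$ is integrable on
$(0,\infty)$. As $v'\to1$, this yields the right side of \eqref{eq:ell}.

For the left side, consider the random measure
\[
\kappa_u\frac{L(z)}{L(u)}\,\ell'(z)\D u\D z\qquad\text{on }\{0\le u\le z\le u+\xi\}.
\]
The mean mass of $\{s\le u\le t\}$ is $\int_s^t\hE[D_u-\kappa_u]\D u$. The mean mass of
$\{s\le z\le t\}$ is
\[
\int_s^t\ell'(z)\,\hE\Big[\int_0^{\xi\wedge z}\kappa_{z-r}\frac{L(z)}{L(z-r)}\D r\Big]\D z .
\]
The innermost integrand is at most $D_{z-r}\le4e^Z$, and it tends to $1$ as $z\to\infty$.
So this mean mass is $(h+o(1))(\ell(t)-\ell(s))$. The two regions differ only within the
sets $\{u\le b\le z\}$ for $b=s$ and $b=t$. Such a set has mean mass
\[
\hE\int_{(b-\xi)^+}^b\kappa_u\frac{L(u+\xi)-L(b)}{L(u)}\D u
\le4\,\hE\Big[\xi e^Z\Big(1-\frac{L(b)}{L(b+\xi)}\Big)\Big],
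\]
which tends to $0$ as $b\to\infty$. This proves \eqref{eq:ell}.

(b) Fix a small $\delta>0$. Since $v(s)\sim s$, for small $\eps$ and large $n$ the points
$v(s-\gamma hn)$ and $v(s)$ are within $\delta t$ of $(1-\gamma)t$ and $t$, respectively.
The average of $A$ over an interval does not increase when both endpoints move to the
right. Therefore
\[
\frac{\gamma-2\delta}{\gamma_1}\,I(\gamma_1,t)\le\frac1h\int_{v(s-\gamma hn)}^{v(s)}A
\le\frac{\gamma+2\delta}{\gamma_2}\,I(\gamma_2,t).
\]
For small $\delta$ the first fraction is greater than $1$ and the last is less than $1$.
Now apply (a).
\end{proof}

\section{Computation of the Entropy}\label{sec:entropy}

We will twice use the following consequence of Bernstein's inequality and the
Borel--Cantelli lemma.
\begin{itemize}
\item[(B)] Suppose that, given $\cF_n$, the variables $(Y_x)_{|x|=n}$ are independent and
take values in $[0,1/n]$. If $\sum_{|x|=n}\EE(Y_x\mid\cF_n)$ is almost surely bounded in $n$,
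then $\sum_{|x|=n}(Y_x-\EE(Y_x\mid\cF_n))\to0$ almost surely.
\end{itemize}

With unbounded degrees $H_n/n$ has no deterministic bound, so long steps need a separate
argument.

\begin{lemma}\label{lem:L1}
Almost surely, $\int|S_n/n-h|\D\mu$ is finite for all $n$ and tends to $0$.
\end{lemma}

\begin{proof}
We may replace $\mu$ by $\nu$. Finiteness follows from $\EE_\QQ S_n<\infty$. For a vertex
$z=xj$ write $\xi_z=\tau_z-\tau_x$, and let $\cL_k=\{z:|z|=k,\ \xi_z>k\}$. By
Lemma~\ref{lem:leaf}(c) and dominated convergence, it is enough to prove that
\[
\frac1n\sum_{k\le n}\sum_{z\in\cL_k}\xi_ze^{-U_z}(1-e^{-m_z})\longrightarrow0 .
\]
For $z\in\cL_k$ split $1-e^{-m_z}=f_z+g_z$, where $f_z=\xi_z^{-2}(1-\exp(-\xi_z^2m_z))$. By
concavity $g_z\ge0$. Also
\[
\EE(f_z\mid\cF_k)=\psi(\tau_z)\frac{L(\tau_z-2\log\xi_z)}{L(\tau_z)}\le\psi(\tau_z).
\]

\emph{The terms $g_z$.} Given $\cF_k$, the variables $U_z$ and $\Theta_z$ are independent, so
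\begin{equation}\label{eq:gpart}
\EE\sum_{z\in\cL_k}\xi_ze^{-U_z}g_z
=\eta\,\EE_\QQ\Big[\xi_k\Big(1-\frac{L(S_k-2\log\xi_k)}{L(S_k)}\Big);\,\xi_k>k\Big].
\end{equation}
If $\xi>9$ then $2\log\xi\le\xi/2$. As $p$ is decreasing, Lemma~\ref{lem:key} then gives
\begin{align*}
\xi\Big(1-\frac{L(s+\xi-2\log\xi)}{L(s+\xi)}\Big)
&\le2\xi\log\xi\cdot p(s+\xi/2)\\
&\le4\log\xi\int_s^{s+\xi}p\le4(1+B_s+Z)\log\xi .
\end{align*}
By Lemmas~\ref{lem:leaf}(a) and~\ref{lem:key}(c), for $k\ge9$ the expectation
\eqref{eq:gpart} is at most $C\,\hE[e^{2Z}\log\xi;\xi>k]$. After division by $k$ this is
summable, by Lemma~\ref{lem:key}(d). Kronecker's lemma shows that the terms $g_z$ contribute
$o(1)$ almost surely.

\emph{The terms $f_z$.} We have $\xi_zf_z\le1/k$. By (B), it suffices to show that
\[
\Sigma_k=\sum_{z\in\cL_k}\xi_z\psi(\tau_z)\longrightarrow0 .
\]
For all but finitely many $x$ we have $b_x\le1$. For these $x$, Lemma~\ref{lem:key}(a) and (b)
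give
\[
\psi(\tau_{xj})\le2\psi(\tau_x)e^{-\xi_{xj}+Z_{xj}},\qquad
Z_{xj}=c_0\sum_{i>k_0}a_i\,\xi_{x(i\wedge j)} .
\]
The variables $\zeta_x=\sum_j\xi_{xj}e^{-\xi_{xj}+Z_{xj}}$ are independent and identically
distributed. By \eqref{eq:tilt} their mean is $\hE[\xi e^Z]<\infty$. Let $\zeta_x'$ be the part
of this sum with $\xi_{xj}>|x|+1$, and put $Y_x=\min\{1,\psi(\tau_x)\zeta_x'\}$. Then
\[
\sum_{|x|=k-1}\EE(Y_x\mid\cF_{k-1})\le\hE[\xi e^Z;\xi>k]\sum_{|x|=k-1}\psi(\tau_x)\longrightarrow0 .
\]
By \eqref{eq:window} with $f=r\psi$, we have
$\sum_x\min\{1,r\psi(\tau_x)\}^2\le Cr\sup_t\Pi[t,t+1]$ for every $r>0$. Integrating against the
law of $\zeta_x$ shows that $\sum_x\EE(Y_x^2\mid\cF_{|x|})<\infty$ almost surely.

So the martingale differences $\sum_{|x|=k-1}(Y_x-\EE(Y_x\mid\cF_{k-1}))$ have summable
conditional variances, and they tend to $0$. Hence $\sum_{|x|=k-1}Y_x\to0$. For large $k$ the
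truncation at $1$ is therefore inactive, and $\Sigma_k\le2\sum_{|x|=k-1}Y_x\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We have $H_n=\log\Theta+\int V_n\D\mu$, and
\[
-\log\Theta\le V_n\le S_n+\log^+(1/\Theta_{y_n}).
\]
Moreover $\int\log^+(1/\Theta_{y_n})\D\mu\le W_n/\Theta$, which is almost surely bounded. By
Lemma~\ref{lem:L1}, $H_n$ is finite and
\begin{equation}\label{eq:layer}
\frac{H_n}n=h\int_0^1\mu(V_n>\gamma hn)\D\gamma+o(1).
\end{equation}

Fix $\gamma\in(0,1)$. By (B), and since $F^*\le2$,
\begin{equation}\label{eq:quenched}
\Theta\,\mu(V_n>\gamma hn)=\sum_{|x|=n}m_x\ind(m_x<e^{-\gamma hn})
=\sum_{|x|=n}\psi(\tau_x)F^*(\tau_x,\gamma hn)+o(1).
\end{equation}
Let $\mathcal B_n=\{x:|x|=n,\ |\tau_x-hn|>\eps hn\}$. Since $S_n/n\to h$ at $\mu$-almost every
leaf, $\sum_{x\in\mathcal B_n}m_x\to0$ almost surely. The dominated convergence theorem for
conditional expectations along a filtration (Hunt's lemma) gives
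\[
\prod_{x\in\mathcal B_n}(1-\psi(\tau_x))
=\EE\Big(\exp\Big(-\sum_{x\in\mathcal B_n}m_x\Big)\,\Big|\,\cF_n\Big)\longrightarrow1 .
\]
Thus $\sum_{x\in\mathcal B_n}\psi(\tau_x)\to0$, whereas $\sum_{|x|=n}\psi(\tau_x)\to\Theta$. Apply
Lemma~\ref{lem:F}(b) to the other terms of \eqref{eq:quenched}. For $\delta<\gamma<1-\delta$ we
get, almost surely,
\[
e^{-I(\gamma+\delta,hn)}-o(1)\le\mu(V_n>\gamma hn)\le e^{-I(\gamma-\delta,hn)}+o(1).
\]
Insert this in \eqref{eq:layer}, use bounded convergence in $\gamma$, and let
$\delta\downarrow0$. This proves \eqref{eq:entropy}.

If $uA(u)\to c\in[0,\infty]$, then $e^{-I(\gamma,t)}\to(1-\gamma)^{c/h}$, and so
$H_n/n\to h^2/(h+c)$. For the converse, put
\[
\cE(t)=t\int_0^1e^{-I(\gamma,t)}\D\gamma=\int_0^t\exp\Big(-\frac1h\int_u^tA\Big)\D u .
\]
Then $H_n=\cE(hn)+o(n)$, and $\cE'=1-A\cE/h\in[0,1]$ almost everywhere. So if $H_n/n$ converges,
$\cE(t)/t$ has a limit $\beta$. If $\beta=0$, then $I(1/2,t)\to\infty$, which gives
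$uA(u)\to\infty$. If $\beta>0$, integrate the differential equation over $[t,rt]$ with $r>1$. The
average of $uA(u)$ over this interval is seen to tend to $h(1-\beta)/\beta$. Since $A$ is monotone
and $r$ can be arbitrarily close to $1$, $uA(u)$ has the same limit.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:examples}\,\rm(a)--(c)]
Every strictly decreasing probability sequence $(a_j)$ arises from a weight function with
$\lambda^*=1$. Indeed, put $a_0=1$ and $w(j-1)=a_j/(a_{j-1}-a_j)$.

Take integers $0=K_0<K_1<\cdots$ and a probability sequence $(\alpha_n)$ such that
$\alpha_n/(K_n-K_{n-1})$ is strictly decreasing. Spread the mass $\alpha_n$ over the block
$K_{n-1}<j\le K_n$. Do this so nearly uniformly that $(a_j)$ is strictly decreasing and varies by a
factor at most $e$ within each block. The sum of $1/(1+w(j-1))=1-a_j/a_{j-1}$ over a block is then
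at most $2$. For $0<\lambda<1$ we have $(1+w)/(\lambda+w)\le\lambda^{-1/(1+w)}$. Hence
\[
h\le2\sum_nn\alpha_n,\qquad \hr(\lambda)\le\sum_n\alpha_n\lambda^{-2n}.
\]

For (a), let $K_n=2^{2^n}$ and $\alpha_n=2^{-n}$. Then $1<\hr(3/4)<\infty$, so \eqref{M} holds. For
large $u$ the function $uA(u)$ is bounded away from $0$ and $\infty$. Thus $\int A=\infty$ and
$\gamma^*=1$. Moreover $uA(u)$ equals $\log2$ at $u=\log K_n$, and tends to $\frac32\log2$ along
$u=\frac32\log K_n$. So $H_n/n$ has no limit.

For (b) and (c), let $f(u)=1/u$ and $f(u)=(\log\log u)/u$, respectively. For a large $n_0$, let
$K_n=\lceil\exp((n+n_0)^2)\rceil$ and $\sum_{i>n}\alpha_i=f((n+n_0)^2)$ for $n\ge1$. Then $h<\infty$
and $A(u)\sim f(u)$. In case (b) we get $\int A=\infty$, $c=1$ and $\gamma^*=1$. In case (c),
\[
I(\gamma,t)\sim\frac1h\log\frac1{1-\gamma}\cdot\log\log t,
\]
so $\gamma^*=1-e^{-h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}\,\rm(d)]
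Let $M(t)=\min\{N_1(t),N_2(t)\}/N(t)$. We construct $w$ with $\hr(1)=1$ such that almost surely
$\liminf M(t)=0<\limsup M(t)$.

Start from $w_1(i)=(2i+1)/4$, for which $\hr_1(\lambda)=1/(4\lambda-2)$ when $\lambda>1/2$. Suppose
that $w_n$ comes from $w_1$ by inserting finitely many terms, and that $d_n=1-\hr_n(1)>0$. For $w_n$,
the $K$-th term of the series $\hr_n(\lambda)$ is of order $K^{-2\lambda}$. By continuity,
$\hr_n(\lambda)<1$ for some $\lambda<1$. Then $\sum_xe^{-\lambda\tau_x}<\infty$, so
$N(t)=O(e^{\lambda t})$. Also $\tau_K-2\log K$ converges almost surely. Hence $N(\tau_K)=o(K^2)$
almost surely.

Let $a$ be the $K$-th term of $\hr_n(1)$, and let $q=\lfloor d_n/(2a)\rfloor$, which is of order $K^2$.
Choose $K\ge2$ beyond all earlier insertions, and so large that $a<d_n/8$, that the terms of $\hr_n(1)$
after the $K$-th sum to less than $2^{-n}$, and that $\PP(N(\tau_K)>q/n)<2^{-n}$. Form $w_{n+1}$ by
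inserting $q$ copies of a number $R\ge1$ just before $w_n(K)$.

As $R\to\infty$, $\hr_{n+1}(1)\to\hr_n(1)+qa$. So $0<d_{n+1}<\frac34d_n$ for large $R$. Also, for large
$R$, the following has probability at least $1-2^{1-n}$: when a vertex first reaches $K$ children, the
tree has at most $q/n$ vertices, and the next $q$ vertices all attach to that vertex. At the end of this
run, $M(t)\le1/n$. Later insertions do not affect this event. The limiting weight function $w$ satisfies
$\hr(1)=1$ and $\inf w>0$, and $\liminf M(t)=0$ almost surely by the Borel--Cantelli lemma.

For the upper limit we use an argument of Dekking and Host \cite{DH}. Let $T(k)$ be the time at which
$N$ reaches $k$, and let $e(k)=\EE T(k)<\infty$. Let $T',T''$ be the times that the subtrees of $1$ and
$2$ need to reach size $k$, measured from the births of their roots. They are independent copies of
$T(k)$, and $T(k)\le\tau_2+\min\{T',T''\}$. Taking expectations, we find
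\[
\EE|T(k)-e(k)|\le\EE|T'-T''|\le2\EE\tau_2 .
\]
From $k\le e^{2T(k)}\sum_xe^{-2\tau_x}$ and Jensen's inequality we get $e(k)\ge\frac12\log k-C$. Fix
$b>0$ and put $r=\lceil e^{5b}\rceil$. The last bound forces $e(rk)\ge e(k)+2b$ for infinitely many $k$.

For such a $k$, let $t=e(k)+b$. By Markov's inequality, with probability at least $1-C/b$ we have
$N_1(t),N_2(t)\ge k$ and $N(t)<rk$. Hence $\PP(\limsup M(t)\ge1/r)\ge1-C/b$. Let $b\to\infty$.
\end{proof}

\section{Outlook}

Under \eqref{H}, the existence, the two dimensions and the entropy of $\mu$ are now determined. We have
not classified the weight functions for which \eqref{H} fails. For these, the formula for $h$ is
infinite or undefined, and Theorem~\ref{thm:examples}(d) shows that even the existence of $\mu$ can
fail. When $\lambda^*$ exists and $h=\infty$, the renewal argument of Section~\ref{sec:growth} has no
integrable kernel, and we do not know a criterion for the convergence of $N_x(t)/N(t)$. When there is no
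Malthusian parameter, mass may collect on the children of a single vertex, as it does for superlinear
powers \cite{OS}. It remains open whether $\mu$ can have a finite positive local dimension for some $w$
outside \eqref{H}.

\end{document}
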